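\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ms}{\operatorname{M}_{-,|}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The method of images for holes of arbitrary shape]
{The method of images for macroscopic holes of arbitrary shape in a wedge
with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sea of dimers in a 90 degree wedge with one zig-zag side and one
free side. For a one-parameter family of dents in the corner, Ciucu showed
that the correlation has the same log-asymptotics as the fourth root of the
bulk correlation of the dent together with its mirror images. We prove this
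for defects of arbitrary shape, attached to the boundary or not. For every
dent of size $n$ the two logarithms differ by $O(n\ln n)$, and this order is
best possible. For a general defect they differ by $o(n^2)$ if it has $o(n^2)$
corners, and this can fail when the number of corners is of order $n^2$. We
also find the asymptotics, including the constant, of the bulk correlation of
Ciucu's butterfly-shaped holes, which was known only for waist zero.
\end{abstract}

\maketitle

\section{Introduction}

A gap in a dimer system interacts with a boundary much as a charge interacts
with its mirror images. Ciucu and Krattenthaler \cite{CK} showed this for a
triangular gap of side two near a free boundary, and Ciucu \cite{Cangle} for
the same gap in a 90 degree wedge with one zig-zag and one free side. In
\cite{Cdent}, Ciucu gave the first example in which the defect is macroscopic.
He computed the correlation $\omega_c(k,p)$ of a two-parameter dent with the
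corner of this wedge. For $p=0$ he also computed the bulk correlation
$\omega(k,0)$ of the symmetrized dent, and concluded that
\begin{equation}\label{eaa}
\ln\omega_c(k,0)\sim\tfrac14\ln\omega(k,0),\qquad k\to\infty.
\end{equation}

Both sides of \eqref{eaa} were obtained from product formulas, and the case
$p>0$ was left open because no such formula is available in the bulk. The
enumeration in \cite{Cdent} has since been extended by Hopkins and Lai
\cite{HL} and by Okada \cite{Ok2}, and Byun \cite{Byun} has given a general
determinant formula for tilings with free boundary. We know of no extension of
\eqref{eaa} itself. Limit shapes with a free boundary have been compared with
those of the symmetrized region \cite{Pan}, but estimates at that level do not
give \eqref{eaa}. Indeed, in a region of size $N$ the boundary changes the
number of tilings by a factor exponential in $N$, and $N$ is sent to infinity
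before the defect is allowed to grow.

In this paper we show that \eqref{eaa} is a general fact. We compare the two
correlations for an arbitrary finite defect, with an explicit error term (see
Theorem \ref{tba}), and deduce \eqref{eaa} for every macroscopic shape (see
Corollary \ref{tbb}). Two examples show that neither the error term for dents
nor our condition on the number of corners can be improved (see Theorem
\ref{tbc}). For the dents of \cite{Cdent} with $p>0$ we determine the
asymptotics of the bulk correlation itself (see Theorem \ref{tbd}).

\section{Statement of main results}

Draw the triangular lattice with one family of lines horizontal and a vertex
at the origin. We write $(s,t)$ for the point with Cartesian coordinates
$(s,t\sqrt3/2)$, and call the horizontal lattice line through it {\it row}
$t$. Let $H_N$ be the regular hexagon of side $2N$ centered at the origin.
Denote by $\M$ the number of lozenge tilings of a region, and by $\Ms$ the
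number of those symmetric in both coordinate axes.

A {\it hole} is a finite union $D$ of closed unit triangles, symmetric in both
axes, such that $\Ms(H_N\setminus D)>0$ for infinitely many $N$. It need not
be connected. Following \cite{Cdent}, its bulk and corner correlations are
\begin{equation}\label{eba}
\omega(D)=\lim_{N\to\infty}\frac{\M(H_N\setminus D)}{\M(H_N)},\qquad
\omega_c(D)=\lim_{N\to\infty}\frac{\Ms(H_N\setminus D)}{\Ms(H_N)}.
\end{equation}
Doubly symmetric tilings are the same as tilings of one quadrant with zig-zag
boundary along the vertical axis and free boundary along the horizontal one.
Thus $\omega_c(D)$ is the correlation of a quarter of $D$ in the wedge.

We say that $D$ has {\it size} $n$, where $n\ge2$ is even, if it lies in the
box $|s|,|t|\le n$. An {\it island} is a connected component of $D$ that does
not meet the vertical axis. A {\it corner} is a vertex at which two
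non-parallel boundary edges meet. A dent in the corner of the wedge gives a
connected hole, which has no islands.

\begin{theo}\label{tba}
For every hole $D$ the limits \eqref{eba} exist and are positive. There is an
absolute constant $C$ such that if $D$ has size $n$ and its islands have $m$
corners in all, then, with $\kappa=\sqrt{m+1}$,
\begin{equation}\label{ebb}
-Cn\ln n\ \le\ \ln\omega(D)-4\ln\omega_c(D)\ \le\
Cn\kappa\ln\Bigl(2+\frac n\kappa\Bigr).
\end{equation}
In particular, the difference is $O(n\ln n)$ for every dent, and it is
$o(n^2)$ whenever $m=o(n^2)$.
\end{theo}

For $k\ge1$ and $p\ge0$, the {\it butterfly} $B_{k,p}$ is the hole whose upper
half is the trapezoid with vertices $(\pm p,0)$ and $(\pm(k+p),2k)$. These are
the holes of \cite{Cdent}, and by \cite[Theorem 3]{Cdent}
\begin{equation}\label{ebc}
\omega_c(B_{k,p})=\frac{3^{(k-p)(k-p+1)/2}}{2^{2k^2+k+p^2}}.
\end{equation}

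\begin{cor}\label{tbb}
Let $D_n$ be holes of size $n$, with perimeter $o(n^2)$ and area at least
$cn^2$ for some fixed $c>0$. Then
\[
\ln\omega_c(D_n)\sim\tfrac14\ln\omega(D_n),\qquad n\to\infty.
\]
This applies in particular to the integer dilates of any non-empty hole. The
same relation holds for $B_{k,p}$ as $k+p\to\infty$ in any manner.
\end{cor}

\begin{theo}\label{tbc}
{\rm(a)} There are connected holes $D_k$ of size $4k$ with
\[
\ln\omega(D_k)-4\ln\omega_c(D_k)=2k\ln k+O(k).
\]
{\rm(b)} There are $c>0$ and, for all large $k$, holes $D'_k$ of size $4k$ and
area at least $ck^2$ with
\[
\ln\omega(D'_k)-4\ln\omega_c(D'_k)\ge ck^2.
\]
For these, $\ln\omega_c(D'_k)$ is not asymptotic to $\frac14\ln\omega(D'_k)$.
\end{theo}

\begin{theo}\label{tbd}
As $k\to\infty$ with $p/k$ fixed, we have
\begin{equation}\label{ebd}
\omega(B_{k,p})\sim
\frac{2^{1/12}e^{1/4}}{A^3(2k+p)^{1/4}}\,\frac{3^{2(k-p)^2}}{2^{8k^2+4p^2}},
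\end{equation}
where $A=e^{1/12-\zeta'(-1)}$ is the Glaisher--Kinkelin constant.
\end{theo}

\noindent{\bf Remark 1.} For $p=0$, \eqref{ebd} is
\cite[Corollary 2]{Cdent}. Formally setting $k=0$ gives an instance of Widom's
formula \cite{Wid} for Toeplitz determinants on an arc.

\section{Proof of Theorem \ref{tba}}

In this section $D$ has size $n$, and $N$ is sufficiently large in terms of
$n$. The letter $C$ and the symbol $O$ refer to absolute constants.

Call the midpoint of a horizontal unit edge a {\it site}. The sites on row $t$
have $s\in\mathbb Z+\frac{t+1}2$. The non-vertical lozenges of a tiling form
non-intersecting paths through the sites, with steps
$(s,t)\to(s\pm\frac12,t-1)$. A path starts at each site for which the unit
triangle below is in the region and the one above is not. A path ends at each
site where the opposite holds.

The unit triangles crossed by the vertical axis pair up into vertical
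lozenges, centered at the sites $(0,t)$ with $t$ odd. Since symmetric tilings
exist, $D$ contains both or neither of the halves of each such lozenge. Let
$R$ consist of the triangles of $H_N\setminus D$ that are crossed by the
vertical axis or lie to its right. In a tiling of $R$, call a visit of a path
to $s=0$ a {\it touch}. Let $\M^+(D)$ be the number of tilings of $R$ counted
with a factor 2 for each touch, and $\M^-(D)$ the number of those with no
touch. Ciucu's factorization theorem for symmetric planar bipartite graphs
\cite{Cfact} states in this situation that
\begin{equation}\label{eca}
\M(H_N\setminus D)=\M^+(D)\M^-(D).
\end{equation}
(The triangles on the axis alternate in orientation, so the theorem assigns
all of them to the same half.)

\begin{prop}\label{tca}
The limits $\omega^\pm(D)=\lim_{N\to\infty}\M^\pm(D)/\M^\pm(\emptyset)$ exist
and belong to $(0,1]$. The limit $\omega_c(D)$ exists.
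\end{prop}

\begin{prop}\label{tcb}
We have $\omega_c(D)^2=\omega^-(D)\,e^{O(n\ln n)}$.
\end{prop}

\begin{prop}\label{tcc}
We have
\[
-Cn\ln n\le\ln\omega^+(D)-\ln\omega^-(D)\le Cn\kappa\ln(2+n/\kappa).
\]
\end{prop}

By \eqref{eca}, $\omega=\omega^+\omega^-$. Also
$\ln n\le\kappa\ln(2+n/\kappa)$, by Bernoulli's inequality. So Theorem
\ref{tba} follows from these three propositions, which we prove in turn.

\subsection{Transfer operators}

We use the standard description of non-intersecting paths by free fermions
(see e.g. \cite{OR}). Let $\mathcal H_t^+$ and $\mathcal H_t^-$ be the spaces
of even and odd real square summable functions on the sites of row $t$. They
have natural orthonormal bases, indexed by the sites with $s\ge0$ and $s>0$
respectively. On even rows we denote either basis by $e_1,e_2,\dots$, where
$e_j$ belongs to $s=j-\frac12$. This identifies both spaces with
$\ell^2(\mathbb N)$. We omit the superscript $\pm$ in statements that hold for
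both signs, and we put
\[
\|f\|_a^2=\sum_j j^{2a}\la f,e_j\ra^2,\qquad \|f\|=\|f\|_0.
\]

Let $(Tf)(s)=f(s-\frac12)+f(s+\frac12)$. Under the Fourier transform
$f\mapsto\sum f(s)e^{is\theta}$, $|\theta|\le\pi$, the operator $T$ is
multiplication by $\rho=2\cos(\theta/2)$. We have $e_j=p_j(T^2)e_1$ with $p_j$
monic of degree $j-1$, and the spectral measure of $T^2$ at $e_1$ is
\[
d\nu^\pm(u)=\frac1{2\pi}\Bigl(\frac u{4-u}\Bigr)^{\pm1/2}du,\qquad 0<u<4.
\]

On the exterior algebra, write $\eps(f)$ for multiplication by $f$, $\iota(f)$
for its adjoint, and $\widehat X$ for the map induced by an operator $X$. A
set $S$ of sites on a row gives a basis vector $e_S$. The entries of
$\widehat T$ count the ways to advance non-intersecting paths by one step.
Steps to or from $s=0$ have weight $\sqrt2$ for the sign $+$, and are
forbidden for the sign $-$.

Define $O_t$ on $e_S$ as follows. First insert in $S$ each site of row $t$
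whose upper triangle is in $D$. Then, if $t>0$, delete each site whose lower
triangle is in $D$. The result is $0$ if a site to be inserted is present, or
one to be deleted is absent. Set
\begin{equation}\label{ecb}
\Psi_D=O_0\widehat T\,O_1\cdots\widehat T\,O_n\,
\widehat T^{\,2N-n}(e_1\wedge\dots\wedge e_N),\qquad \Psi=\Psi_\emptyset.
\end{equation}
The coefficient of $e_S$ in $\Psi_D$ counts the families of paths in the upper
half of $R$ that occupy the set $S$ on row $0$ (sites inside $D$ count as
occupied). Therefore
\begin{equation}\label{ecc}
\M^\pm(D)=\|\Psi_D^\pm\|^2,\qquad
\Ms(H_N\setminus D)=\sum_S\la\Psi_D^-,e_S\ra.
\end{equation}

Put $v_j=T^{2j}e_1$. Then $\Psi$ is a {\it Pl\"ucker vector} (the wedge
product of a basis) of the space $V=\spn(v_N,\dots,v_{2N-1})$. Let $r=2n$, and
define
\[
V_0=\{g\in V:\la e_i,T^{-n}g\ra=0\text{ for }i\le r\},\qquad
V_1=V+\spn(e_1,\dots,e_r).
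\]
Thus $\dim V_1/V_0\le2r$. The next lemma is the reason why the shape of $D$
matters so little.

\begin{lem}\label{tcd}
If $\Psi_D\ne0$, then it is a Pl\"ucker vector of a space $V_D$ with
$V_0\subset V_D\subset V_1$.
\end{lem}

\begin{proof}
Let $e$ be the basis vector of a site, and let $\sigma$ change the signs of
the coordinates to its left. Insertion and deletion of this site are the
operators $\eps(e)\widehat\sigma$ and $\iota(e)\widehat\sigma$. They take a
Pl\"ucker vector of $W$ either to zero or to one of $\sigma W+\mathbb Re$,
respectively $\sigma W\cap e^\perp$. Only sites with $s\le n$ occur, and $n$
steps move a support by at most $n/2$. This gives $V_D\subset V_1$. A function
supported in $s>2n$ on row $n$ is never affected by these operations, which
gives $V_0\subset V_D$.
\end{proof}

To let $N\to\infty$, we realize $V$ as a spectral subspace of a difference
operator. This method is due to Borodin and Olshanski \cite{BO}, and was
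applied to the hexagon by Gorin \cite{Gor}. Write $s$ also for multiplication
by the coordinate $s$, and let
\[
J=T\Bigl(1-\frac{s^2}{4N^2}\Bigr)T,\qquad
J'=\frac1s\,T\,s\Bigl(1-\frac{s^2}{4N^2}\Bigr)T.
\]
On the Fourier side $s=-i\,d/d\theta$. Up to constant factors, $v_j^+$ is
$\rho^{2j+1}$ and $v_j^-$ is $\rho^{2j}\rho'$. Using
$(\rho^j)''=j(j-1)\rho^{j-2}-\frac14j^2\rho^j$, and putting
$\alpha_j=1-(j+1)^2/(4N^2)$, we get
\begin{align}
Jv_j^\pm&=\alpha_jv_{j+1}^\pm+\frac{(2j+1)(2j+1\pm1)}{4N^2}\,v_j^\pm,
\label{ecd}\\
J'v_j^+&=\frac{2j+2}{2j+3}\,\alpha_jv_{j+1}^++\frac{j(j+1)}{N^2}\,v_j^+.
\label{ece}
\end{align}
Since $\alpha_{2N-1}=0$, both operators preserve $\spn(e_1,\dots,e_{2N})$. We
restrict them to this space and extend them by zero. The operator $J$ is
symmetric and tridiagonal. By \eqref{ecd} its spectrum lies in $[0,4]$, and
$V$ is its spectral subspace for $(1,4]$.

A smooth function given on $[0,1]$ or on $[1,4]$ will always be extended to
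$[0,4]$ by its Taylor polynomial of degree 5 at $u=1$. This increases its
$C^5$ norm by at most a constant factor.

\begin{lem}\label{tce}
{\rm(a)} We have $\|q(J)e_1\|_3\le C\|q\|_{C^5[0,4]}$. If $q_N\to q$ in
$C^5[0,4]$, then $q_N(J)e_1\to q(T^2)e_1$ in $\|\cdot\|_3$.

{\rm(b)} Fix $i\ge1$ and $k\ge0$, and let $q=p_i(u)/u^k$ on $[1,4]$. There are
vectors $\phi=\phi(N)$ with $\la\phi,g\ra=\la e_i,T^{-2k}g\ra$ for all
$g\in V$, and $\phi\to q(T^2)e_1$ in $\|\cdot\|_3$.

{\rm(c)} The orthogonal projection onto $V$ converges strongly to
$P=\mathbf 1_{[1,4]}(T^2)$. The projection onto $V^+$ along $(V^-)^\perp$
converges strongly in the norm $\|\cdot\|_{1/2}$.
\end{lem}

\begin{proof}
(a) Expand $q$ in the Chebyshev polynomials $t_j$ of $[0,4]$. The $j$th
coefficient is $O((j+1)^{-5}\|q\|_{C^5})$. The vector $t_j(J)e_1$ has norm at
most 1 and lies in $\spn(e_1,\dots,e_{j+1})$. This gives the bound. Since
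$J\to T^2$ entrywise, the limit follows by dominated convergence.

(b) On the Fourier side, $T^{-2k}JT^{2k}$ acts on $T^{-2k}V$ as
\[
K=\rho^{1-2k}\Bigl(1+\frac1{4N^2}\frac{d^2}{d\theta^2}\Bigr)\rho^{1+2k}.
\]
The coefficients of this differential operator are linear combinations of
$\rho^2$, $\rho\rho'$ and $\rho'^2$. So $K$ is tridiagonal, and it tends to
$T^2$ entrywise. Hence for large $N$ there are polynomials $\pi_1\to p_i$ and
$\pi_2\to u^k$, of degrees $i-1$ and $k$, such that $\pi_1(K^*)e_1=e_i$ and
$\pi_2(K^*)e_1=T^{2k}e_1$. For $g\in V$ it follows that
\[
\la e_i,T^{-2k}g\ra=\la e_1,T^{-2k}\pi_1(J)g\ra,\qquad
\la e_1,g\ra=\la e_1,T^{-2k}\pi_2(J)g\ra.
\]
For large $N$, $\pi_2$ has no zero in $[1,4]$. So we can take
$\phi=q_N(J)e_1$ with $q_N=\pi_1/\pi_2$ on $[1,4]$, and apply (a).

(c) If uniformly bounded self-adjoint operators converge strongly, and 1 is
not an eigenvalue of the limit, then their spectral projections for
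$(1,\infty)$ converge strongly. Applied to $J$, this gives the first claim.

Next, $sv_j^+$ is a non-zero multiple of $v_j^-$, so $sV^+=V^-$. The second
projection is therefore the orthogonal projection onto $V^+$ for the inner
product $\sum_{s>0}sf(s)g(s)$. For this inner product $J'$ is self-adjoint,
and by \eqref{ece} its spectrum lies in $[0,4]$ and $V^+$ is its spectral
subspace for $(1,4]$. Its entrywise limit is
\[
f(s)\mapsto 2f(s)+\frac{s+\frac12}{s}f(s+1)+\frac{s-\frac12}{s}f(s-1).
\]
Up to an affine change, this is the recurrence operator of the Legendre
polynomials, which has no eigenvalues.
\end{proof}

\subsection{Existence of the correlations}

We need two known facts. The first is Wick's theorem. Let $\Xi,\Xi'$ be
Pl\"ucker vectors of $W,W'$ with $\la\Xi,\Xi'\ra\ne0$, and let $\Pi$ be the
projection onto $W'$ along $W^\perp$. If $Y$ is a product of operators
$\iota(f)$ and $\eps(g)$, then $\la\Xi,Y\Xi'\ra/\la\Xi,\Xi'\ra$ is a universal
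polynomial in the numbers $\la f,g\ra$ and $\la f,\Pi g\ra$.

The second is Byun's form \cite[Section 2]{Byun} of Okada's minor summation
formula \cite{Ok1}. Let $U$ be the upper triangular matrix with 1's on the
diagonal and 2's above it. Then the square of the sum of the maximal minors of
a matrix $Z$ with no more rows than columns is $\det(ZUZ^{\mathsf T})$. By
\eqref{ecc} and Lemma \ref{tcd}, this gives
\begin{equation}\label{ecf}
\Ms(H_N\setminus D)^2=\la\Psi_D^-,\widehat U\Psi_D^-\ra.
\end{equation}

\begin{proof}[Proof of Proposition \ref{tca}]
Each $O_t$ is a polynomial in the operators $\eps$ and $\iota$ of sites with
$s\le n$. Move all $\eps$'s to the left and all $\iota$'s to the right, using
the anticommutation relations and
\begin{equation}\label{ecg}
\widehat T\eps(f)=\eps(Tf)\widehat T,\qquad
\iota(f)\widehat T=\widehat T\iota(Tf).
\end{equation}
We obtain
\begin{equation}\label{ech}
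O_0\widehat T\,O_1\cdots\widehat T\,O_n=
\sum_{I,I'\subset\{1,\dots,r\}}c_{I,I'}
\prod_{i\in I}\eps(e_i)\;\widehat T^{\,n}\prod_{i\in I'}\iota(e_i).
\end{equation}
The coefficients do not depend on $N$. They are not all zero, because $D$ is a
hole. Let $\phi_i$ be the vectors of Lemma \ref{tce}(b) for $k=n/2$. Then
\begin{equation}\label{eci}
\Psi_D=\sum c_{I,I'}\prod_{i\in I}\eps(e_i)\prod_{i\in I'}\iota(\phi_i)\,\Psi.
\end{equation}
By Wick's theorem and Lemma \ref{tce}, the limits $\omega^\pm(D)$ exist.

To bound them, let $Q=1-P$. On the Fock spaces (completed exterior algebras)
of the $\mathcal H_t$, with vacuum $\Omega$, put
\[
\tilde\eps(f)=\eps(Qf)+\iota(Pf),\qquad
\tilde\iota(f)=\tilde\eps(f)^*,\qquad
\widetilde T=(TQ+T^{-1}P)\,\widehat{\ }\,.
\]
These operators satisfy the anticommutation relations and \eqref{ecg}, and
$\widetilde T\Omega=\Omega$. The vacuum expectations of products of the
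$\tilde\eps$ and $\tilde\iota$ are given by Wick's polynomials with $\Pi=P$.
Define $\widetilde O_t$ by the same polynomial as $O_t$. Then \eqref{ech}
holds for the new operators, and $P\phi_i\to T^{-n}Pe_i$. Hence
$\omega^\pm(D)$ is the squared norm of
\begin{equation}\label{ecj}
\sum c_{I,I'}\prod_{i\in I}\tilde\eps(e_i)
\prod_{i\in I'}\eps(T^{-n}Pe_i)\,\Omega
=\widetilde O_0\widetilde T\,\widetilde O_1\cdots
\widetilde T\,\widetilde O_n\Omega.
\end{equation}
The $2r$ vectors $Qe_i$ and $T^{-n}Pe_i$ are linearly independent: in
$L^2(\nu)$ they are $p_i\mathbf 1_{[0,1]}$ and
$u^{-n/2}p_i\mathbf 1_{[1,4]}$. So the top degree component of the left side
of \eqref{ecj} is non-zero, and $\omega^\pm(D)>0$.

Since $\rho\le1$ on the range of $Q$ and $\rho\ge1$ on the range of $P$, we
have $\|\widetilde T\|\le1$. Also $\|\widetilde O_t\|\le\|O_t\|\le1$, as
$O_t\mapsto\widetilde O_t$ comes from a $*$-representation of a matrix
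algebra. The right side of \eqref{ecj} now shows that $\omega^\pm(D)\le1$.

It remains to consider $\omega_c$. As a map from odd to even functions, $U$ is
multiplication by $\rho/(2i\sin\frac\theta2)$. So $Uv_j^-=v_j^+$ and
$\widehat U\Psi^-=\Psi^+$. Applying $\widehat U$ to \eqref{eci} replaces
$\Psi^-$ by $\Psi^+$, $e_i$ by the finitely supported vector $Ue_i$, and
$\phi_i$ by a vector representing the functional
\[
g\mapsto\la e_i,T^{-n}U^{-1}g\ra=\la e_i,(U^{-1}T^2)\,T^{-n-2}g\ra
\]
on $V^+$. The matrix $U^{-1}T^2$ is tridiagonal. So by Lemma \ref{tce}(b)
these last vectors can be chosen to converge in $\|\cdot\|_3$. Now
\eqref{ecf}, Wick's theorem for the pair $\Psi^-,\Psi^+$, and Lemma
\ref{tce}(c) show that $\omega_c(D)$ exists.
\end{proof}

Two special holes will serve for comparison. The only effect of $B_{k,p}$ on
the upper half of $R$ is that paths must end at the first $k+p$ sites of row
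$2k$, since the other paths then avoid it automatically. Let $L_q$ be the
union of the vertical lozenges centered at the sites $(s,0)$ with $|s|<q$. In
these two cases the squared norm of \eqref{ecj} is the Gram determinant of the
vectors $T^{-2k}Pe_i$, respectively $Qe_i$. As the $p_i$ are monic,
\begin{equation}\label{eck}
\begin{aligned}
\omega^\pm(B_{k,p})&=
\det\Bigl(\int_1^4u^{i+j-2k}\,d\nu^\pm\Bigr)_{0\le i,j<k+p},\\
\omega^\pm(L_q)&=\det\Bigl(\int_0^1u^{i+j}\,d\nu^\pm\Bigr)_{0\le i,j<q}.
\end{aligned}
\end{equation}

\subsection{The free side}

We begin with a standard inequality of Markov type.

\begin{lem}\label{tcf}
Let $q$ be a polynomial of degree at most $3n$. Let either $I=[0,1]$ and
$f=q$, or $I=[1,4]$ and $f=u^{-n/2}q$. Then
\[
\|f\|_{C^5(I)}^2\le n^C\int_If^2(u-1)^6\,d\nu^\pm.
\]
\end{lem}

\begin{proof}
Assume $\max_I|f|=1$, and let $G$ be the Green function of the complement of
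$I$ in the Riemann sphere. By the maximum principle,
$\ln|f(z)|\le3nG(z,\infty)+nG(z,0)$, the last term being omitted if $I=[0,1]$.
Near $I$ these Green functions are $O(\operatorname{dist}(z,I)^{1/2})$. So
$|f|\le C$ within distance $n^{-2}$ of $I$, and Cauchy's estimates give
$|f^{(j)}|\le Cn^{2j}$ on $I$ for $j\le5$. In particular $|f|\ge\frac12$ on a
subinterval of length $1/(Cn^2)$. Such an interval has mass at least $n^{-C}$
for $(u-1)^6d\nu^\pm$.
\end{proof}

In the rest of this subsection the sign is $-$. We show that every class in
$V_1/V_0$ has a representative concentrated near the origin, uniformly in $N$.

\begin{lem}\label{tcg}
For each $g\in V_1$ there is $h\in g+V_0$ with $\|h\|_3\le n^C\|g\|_{-1}$.
\end{lem}

\begin{proof}
Let $\chi_0=(1-u)_+^6$ and $\chi_1=(u-1)_+^6$, and let $\mathcal P$ be the
space of polynomials of degree less than $r$. Choose an orthonormal basis
$a_1,\dots,a_r$ of $\mathcal P$ in $L^2([0,1],\chi_0\nu)$, and an orthonormal
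basis $b_1,\dots,b_r$ of $u^{-n/2}\mathcal P$ in $L^2([1,4],\chi_1\nu)$. By
Lemma \ref{tcf}, their Taylor extensions to $[0,4]$ have $C^5$ norms at most
$n^C$. For $i\le r$ put
\[
h_i=a_i(J)e_1,\qquad h_{r+i}=(\chi_1b_i)(J)e_1,\qquad y_i=(\chi_0a_i)(J)e_1.
\]
Each $a_i$ is an element of $\mathcal P$ plus a function vanishing on $[0,1]$,
so all the $h_j$ lie in $V_1$. The vectors $y_1,\dots,y_r$ are orthogonal to
$V$. By Lemma \ref{tce}(b), there are linear combinations $y_{r+i}$ of
$\phi_1,\dots,\phi_r$ that converge to $b_i(T^2)e_1$ in $\|\cdot\|_3$. These
are orthogonal to $V_0$.

By Lemma \ref{tce}(a), we have $\|h_j\|_3,\|y_j\|_3\le n^C$ for large $N$, and
the matrix $G=(\la y_i,h_j\ra)_{i,j\le2r}$ converges to
\[
\begin{pmatrix}\mathrm{Id}&0\\
\bigl(\int b_ia_j\,d\nu\bigr)&\mathrm{Id}\end{pmatrix}.
\]
So $\|G^{-1}\|\le n^C$ for large $N$. Since $\dim V_1/V_0\le2r$, the
functionals $\la y_i,\cdot\ra$ are coordinates on $V_1/V_0$. The vector
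$h=\sum_{i,j}(G^{-1})_{ji}\la y_i,g\ra h_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tcb}]
For a matrix $X$ and a space $W$ with orthonormal basis $(w_i)$, let
$\Phi_X(W)=\det(\la w_i,Xw_j\ra)$. By \eqref{ecc} and \eqref{ecf},
\[
\Phi_U(V_D)=\Ms(H_N\setminus D)^2/\M^-(D).
\]
So we have to show that $\Phi_U(V_D)/\Phi_U(V)=e^{O(n\ln n)}$.

The symmetric part of $U$ has rank one. We make it positive definite by
passing to $X=U+\operatorname{diag}(\delta_j)$, where $\delta_j=1/(2j^2)$.
Then
\begin{equation}\label{ecl}
\la g,Xg\ra=\Bigl(\sum_j\la g,e_j\ra\Bigr)^2+\tfrac12\|g\|_{-1}^2,\qquad
\|Xh\|_1\le C\|h\|_3.
\end{equation}
The second inequality holds because the $i$th coordinate of $Xh$ is
$O(i^{-5/2}\|h\|_3)$, by Cauchy--Schwarz.

We claim that this changes $\Phi(V_D)$ and $\Phi(V)$ only by bounded factors.
Consider the minor of $X$ with rows $i_1<i_2<\cdots$ and columns
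$j_1<j_2<\cdots$. If some $i_l>j_l$, it vanishes because of a block of zeros.
If some $i_{l+1}<j_l$, it vanishes because the first $l+1$ rows agree outside
the first $l-1$ columns. Otherwise $i_1\le j_1\le i_2\le j_2\le\cdots$, and
the submatrix has 2's above the diagonal and zeros below the subdiagonal. Each
equality $i_l=j_l$ splits off a $1\times1$ diagonal block $1+\delta_{j_l}$.
Each remaining block has 2's on its diagonal, so its determinant is
$2\prod(2-z)$, where $z$ runs over its subdiagonal entries. These entries are
$0$ or $1+\delta_{j_l}$. Thus every minor of $X$ is the corresponding minor of
$U$, which is non-negative, times a number between $\prod_j(1-\delta_j)$ and
$\prod_j(1+\delta_j)$. As the coordinates of $\Psi_D$ and $\Psi$ are
non-negative, the claim follows from the Cauchy--Binet formula.

Now let $V_0\subset W\subset W'\subset V_1$ with $\dim W'/W=1$, and let
$g_0\in W'$ be a unit vector orthogonal to $W$. By \eqref{ecl} we have
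$\Phi_X(W)>0$, so there is $g\in g_0+W$ with $\la g,Xw\ra=0$ for all $w\in W$.
Then
\[
\lambda:=\Phi_X(W')/\Phi_X(W)=\la g,Xg\ra\ge\tfrac12\|g\|_{-1}^2.
\]
Every vector in $g+V_0$ has norm at least 1. So Lemma \ref{tcg} applied to $g$
gives $\lambda\ge n^{-C}$. Applied to $g_0$, it gives $h\in g+W$ with
$\|h\|_3\le n^C$. Therefore
\[
\lambda=\la g,Xh\ra\le\|g\|_{-1}\|Xh\|_1\le n^C\sqrt\lambda,
\]
and $\lambda=e^{O(\ln n)}$. By Lemma \ref{tcd}, both $V_D$ and $V$ are reached
from $V_0$ in at most $4n$ such steps.
\end{proof}

\subsection{The zig-zag side}

Let $\mathbb P_D$ be the probability measure on tilings of $R$ given by the
weights in $\M^+(D)$. Thus $\M^-(D)/\M^+(D)$ is the probability that there is
no touch. Call a touch on row $t$ {\it far} if $|t|>n$, and let $\mathcal F$
be the event that there is no far touch. We handle the far touches by
monotonicity, and the others by removing them.

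\begin{lem}\label{tch}
With $B=B_{n/2,3n/2}$ and $L=L_{3n}$, we have
\[
\frac{\M^-(B)}{\M^+(B)}\le\mathbb P_D(\mathcal F)\le\frac{\M^-(L)}{\M^+(L)}.
\]
\end{lem}

\begin{proof}
Fix $j\ge0$, and consider non-intersecting families in $s\ge0$ of the
following kind, with weight 2 for each touch. The first $j$ paths from the top
side stop at prescribed sites on row $n$, and restart at prescribed sites on
row $-n$. The other $N-j$ paths run from top to bottom, and stay to the right
of a prescribed barrier $\beta(t)$ for $|t|\le n$.

We claim that the probability of $\mathcal F$ does not decrease when the
prescribed sites and the barrier are moved to the right. Take one family for
the old data and one for the new. Their pointwise minimum is a family for the
old data, their pointwise maximum is one for the new data, and the product of
the two weights is preserved. By Holley's inequality \cite{Hol} (see \cite{AD}
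for weights that may vanish), the new measure stochastically dominates the old
one. Since $\mathcal F$ is an increasing event, the claim follows.

Under $\mathbb P_D$, all but the first $2n$ paths from the top cross row $n$
at $s>2n$. They stay in $s>n$ throughout the strip $|t|\le n$, so they cannot
meet $D$. Condition on all other pieces of paths in the strip. This leaves a
family of the above kind with $j=2n$. The hole $B$ corresponds to the leftmost
possible sites and no barrier, and it allows only far touches. This proves the
first inequality.

For the second, condition instead on those pieces of paths in the strip that
visit a site with $s\le n$. They stay in $s\le2n$, and all other pieces cross
the strip to their right. This leaves a family of the above kind, for some
$j$, whose prescribed sites and barrier lie in $s\le2n$. Under $\mathbb P_L$
all paths satisfy $s>3n-|t|/2$, so again only far touches occur. Conditioning
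$\mathbb P_L$ on the pieces in the strip of its first $j$ paths gives sites
and a barrier in $s>2n$. The claim now gives the second inequality.
\end{proof}

\begin{lem}\label{tci}
Let $\mathcal G$ be the event that each row $|t|\le n$ has a site with
$n<s\le100n$ that is not on a path. Then
$\mathbb P_D(\mathcal G\mid\mathcal F)\ge\frac1{10}$.
\end{lem}

\begin{proof}
Let $\Xi$ be defined by \eqref{ecb}, using the sign $-$ down to row $n$ and
the sign $+$ from there on. Given $\mathcal F$, the set $S$ occupied on row 0
has probability $\la\Xi,e_S\ra^2/\|\Xi\|^2$. As in Lemma \ref{tcd}, $\Xi$ is a
Pl\"ucker vector of a space $W\supset V_0^-$. Paths starting at $D$ reach row
0 at $s\le2n$, so $\dim W\le N+2n$ and $\dim W/V_0^-\le4n$.

Let $\ell=100n$, and let $Y$ be the number of occupied sites among the first
$\ell$ on row 0. Writing $P_W$ for the orthogonal projection onto $W$, we have
\[
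\mathbb E(Y\mid\mathcal F)=\sum_{j\le\ell}\|P_We_j\|^2
\le4n+\sum_{j\le\ell}\|P_{V^-}e_j\|^2.
\]
By Lemma \ref{tce}(c), the $j$th term of the last sum tends to
\[
\frac2\pi\int_0^{2\pi/3}\sin^2\bigl((j-\tfrac12)\theta\bigr)\,d\theta
\le\frac23+\frac1{\pi(2j-1)}.
\]
So $\mathbb E(Y\mid\mathcal F)\le\frac34\ell$ for large $N$, and
$Y\le\frac56\ell$ with conditional probability at least $\frac1{10}$. If
$\mathcal G$ fails on some row, follow the paths through its sites
$2n<s\le99n$ to row 0. This gives $Y\ge97n>\frac56\ell$.
\end{proof}

\begin{lem}\label{tcj}
We have
\[
\mathbb P_D(\mathcal F\cap\mathcal G)\le
e^{Cn\kappa\ln(2+n/\kappa)}\,\frac{\M^-(D)}{\M^+(D)}.
\]
\end{lem}

\begin{proof}
We map each tiling $\tau\in\mathcal F\cap\mathcal G$ to a tiling with no
touch, by lowering its height function \cite{Thu} on a set $Z$. Then we count
the possible sets $Z$.

{\it The map.} Orient the lattice edges in the directions $0^\circ$,
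$120^\circ$ and $240^\circ$, so that each unit triangle is a directed cycle.
An edge is {\it covered} by a tiling if it is the short diagonal of one of its
lozenges. Each triangle of $R$ has exactly one covered edge, and the other
triangles have none. Fix a tiling $\tau_0$ of $R$ with no touch. There is then
a function $\eta$ on all lattice vertices, zero far away, whose increment
along each directed edge $e$ is
\[
\mathbf 1(\tau_0\text{ covers }e)-\mathbf 1(\tau\text{ covers }e).
\]
It is constant on each triangle outside $R$. So it vanishes for $s\le0$, on
and outside the boundary of $H_N$, and on all components of $D$ other than
islands.

If $\tau$ has a touch on row $t$, call $(\frac12,t)$ a {\it touch vertex};
there $\eta=1$. Let $Z$ be the set of vertices that can be reached from touch
vertices along directed edges not covered by $\tau$. Since $\eta$ does not
decrease along such edges, $\eta\ge1$ on $Z$. Hence $Z$ lies in $s>0$, and it
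meets $D$ only in islands. If it meets an island, it contains all its
vertices.

A triangle with vertices both in and out of $Z$ has one edge entering $Z$ and
one leaving it. The latter is covered, so the triangle is in $R$. Uncover all
edges leaving $Z$ and cover all edges entering $Z$. This gives a tiling
$\tau'$ of $R$. It has no touch, because the edge from $(-\frac12,t)$ to
$(\frac12,t)$ never leaves $Z$, and enters $Z$ if it was not covered. The pair
$(\tau',Z)$ determines $\tau$, and $\tau$ has weight at most $2^n$. So it
suffices to show that there are at most $e^{Cn\kappa\ln(2+n/\kappa)}$ possible
sets $Z$.

{\it The shape of $Z$.} By a {\it seed} we mean a touch vertex, or a corner of
an island that meets $Z$. Every $v\in Z\setminus D$ is reached from a seed by
a directed path along sides of lozenges of $\tau$. Indeed, take a path to $v$
as in the definition of $Z$. If it meets $D$, keep only the part from its last
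vertex $y$ in $D$ onwards. Precede this by a maximal straight piece of
boundary directed towards $y$; such a piece starts at a corner.

Choose a shortest directed path along sides of lozenges from the set of seeds
to $v$. Two consecutive steps in different directions are sides of a unit
triangle. This triangle is in $R$, since otherwise the vertex between the
steps would be a seed. So its third side is covered, and the two steps can be
interchanged by going around the other side of that lozenge. The new path is
again a shortest one, so the steps can be permuted arbitrarily. They use at
most two directions, since three different steps add up to zero. Thus $Z$
contains all vertices of the (possibly degenerate) parallelogram spanned by
the path.

The oblique sides of this parallelogram have length at most $2n$, because $Z$
lies in $s>0$. For the same reason they have length 0 if the seed is a touch
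vertex. The horizontal side at the seed passes only through uncovered edges,
so it has length at most $100n$, because $\tau\in\mathcal G$. Hence $Z$ lies
in the zone $0<s\le101n$, $|t|\le3n$, which has $O(n^2)$ vertices.

{\it Counting.} Let $b=\lceil n/\kappa\rceil$. Mark the following vertices of
the zone, independently of $\tau$: those on every $b$th lattice line in each
of the three directions; the first $b$ vertices of each of the three directed
rays from each corner of an island; and the vertices $(\frac12,t)$ with
$|t|<n$. Since $m=O(n^2)$, at most $\mu=\lceil Cn\kappa\rceil$ vertices are
marked.

Every $v\in Z\setminus D$ is the end of a straight directed segment in $Z$
that starts at a marked vertex. This is clear if its seed is a touch vertex.
Otherwise write $v=z+id_1+jd_2$, where $z$ is a corner and $d_1,d_2$ are the
directions of the parallelogram. If $i<b$, start at $z+id_1$. If $i\ge b$, go
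back from $v$ in the direction $-d_1$ to a marked line.

For each marked vertex and each direction, record the number of consecutive
vertices of $Z$ found by starting there and stopping before the next marked
vertex. These at most $3\mu$ numbers have sum at most $3|Z|\le Cn^2$. Together
with the set of islands meeting $Z$, they determine $Z$. So the number of
possible sets $Z$ is at most
\[
2^m\binom{\lceil Cn^2\rceil+3\mu}{3\mu}\le e^{C'n\kappa\ln(2+n/\kappa)},
\]
with $C'$ another absolute constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tcc}]
By Lemmas \ref{tci} and \ref{tcj},
\[
e^{-Cn\kappa\ln(2+n/\kappa)}\,\mathbb P_D(\mathcal F)
\le\frac{\M^-(D)}{\M^+(D)}\le\mathbb P_D(\mathcal F).
\]
Apply Lemma \ref{tch}, divide by $\M^-(\emptyset)/\M^+(\emptyset)$, and let
$N\to\infty$. We obtain
\[
e^{-Cn\kappa\ln(2+n/\kappa)}\,\frac{\omega^-(B)}{\omega^+(B)}
\le\frac{\omega^-(D)}{\omega^+(D)}\le\frac{\omega^-(L)}{\omega^+(L)}.
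\]
By \eqref{eck}, each outer fraction is the ratio of the Gram determinants of
one set of at most $3n$ functions, taken for $\nu^-$ and for $\nu^+$. By Lemma
\ref{tcf}, the two quadratic forms are within a factor $n^C$ of each other. So
both fractions are $e^{O(n\ln n)}$. This proves the proposition, and with it
Theorem \ref{tba}.
\end{proof}

\section{Asymptotics --- general shapes and butterflies}

\begin{proof}[Proof of Corollary \ref{tbb}]
The number of corners is at most the perimeter, so the error in \eqref{ebb} is
$o(n^2)$. It remains to show that $\ln\omega(D_n)\le-c'n^2$ for some $c'>0$.

Fix a tessellation of the plane by lattice hexagons of side 1. Only $o(n^2)$
of those meeting $D_n$ also meet its boundary or the axes. Keep the ones
inside $D_n$ in the open first quadrant, and add their mirror images. This
gives $h\ge c''n^2$ hexagons, for some $c''>0$. Deleting them from $D_n$
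leaves a hole $D^*$. Each hexagon has two tilings, so
$\M(H_N\setminus D^*)\ge2^h\M(H_N\setminus D_n)$. By Proposition \ref{tca},
$\omega(D_n)\le2^{-h}\omega(D^*)\le2^{-h}$.

An integer dilate of a hole is a hole, since tilings can be dilated too.
Finally, $B_{k,p}$ has no islands and has size $2(k+p)$, while by \eqref{ebc}
$-\ln\omega_c(B_{k,p})$ is of order $(k+p)^2$.
\end{proof}

For Theorem \ref{tbd} we use the following special case of a theorem of
Charlier and Gharakhloo \cite[Theorem 1.3]{CG}. Let $F$ be real analytic on
$[-1,1]$. Suppose that a probability density $\psi(x)/(\pi\sqrt{1-x^2})$, with
$\psi$ analytic and positive on $[-1,1]$, satisfies
\begin{equation}\label{eda}
2\int_{-1}^1\ln|x-y|\,\frac{\psi(y)\,dy}{\pi\sqrt{1-y^2}}=F(x)+\text{const},
\qquad -1\le x\le1.
\end{equation}
Then, as $d\to\infty$,
\begin{equation}\label{edb}
\det\Bigl(\int_{-1}^1x^{i+j}e^{-dF(x)}dx\Bigr)_{0\le i,j<d}\sim
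\frac{2^{1/12}e^{3\zeta'(-1)}(2\pi)^d}
{d^{1/4}\bigl(\psi(1)\psi(-1)\bigr)^{1/8}}\;2^{-d^2}e^{-Ed^2},
\end{equation}
where $E=\frac12\int_{-1}^1F(x)(1+\psi(x))\,dx/(\pi\sqrt{1-x^2})$.

\begin{proof}[Proof of Theorem \ref{tbd}]
Let $d=2(k+p)$. By \eqref{eck}, $\omega^+(B_{k,p})$ and $\omega^-(B_{k,p})$
are the even and odd factors of the Gram determinant of the $d$ functions
$e^{is\theta}\rho^{-2k}$, with $s\in\mathbb Z+\frac12$ and $|s|<k+p$, for the
measure $d\theta/2\pi$ on $|\theta|\le2\pi/3$. By Heine's formula,
\[
\omega(B_{k,p})=\frac1{d!}\int\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^2
\prod_{j=1}^d\rho(\theta_j)^{-4k}\,\frac{d\theta_j}{2\pi}.
\]
Substitute $\tan(\theta/2)=\sqrt3\,x$ and put $w=1+3x^2$. Then $\rho^2=4/w$,
$d\theta=2\sqrt3\,dx/w$, and
$|e^{i\theta_j}-e^{i\theta_l}|^2=12(x_j-x_l)^2/(w_jw_l)$. Using Heine's
formula again, we get the exact expression
\begin{equation}\label{edc}
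\omega(B_{k,p})=\frac{2^{d(d-1)-4kd}\,3^{d^2/2}}{\pi^d}
\det\Bigl(\int_{-1}^1\frac{x^{i+j}\,dx}{(1+3x^2)^{2p}}\Bigr)_{0\le i,j<d}.
\end{equation}
This determinant is of the form \eqref{edb}, with $F=\alpha\ln w$ and
$\alpha=p/(k+p)$.

For $x=\cos\varphi$ we have $w=\frac94|1+\frac13e^{2i\varphi}|^2$, and so
\[
\ln w=\ln\tfrac94-2\sum_{j\ge1}\frac{(-1/3)^j}{j}\cos2j\varphi,\qquad
\frac2w=1+2\sum_{j\ge1}(-1/3)^j\cos2j\varphi.
\]
Together with
$\ln|\cos\varphi-\cos\varphi'|
=-\ln2-\sum_{j\ge1}\frac2j\cos j\varphi\cos j\varphi'$,
these expansions show that $\psi=1-\alpha+2\alpha/w$ satisfies \eqref{eda}.
They also show that the averages of $\ln w$ and of $\frac2w\ln w$ over
$\varphi$ are $\ln\frac94$ and $\ln\frac{16}9$. Therefore
\[
Ed^2=4p(2k+p)\ln\tfrac32+4p^2\ln\tfrac43,\qquad d\,\psi(\pm1)=2k+p.
\]
Substituting \eqref{edb} into \eqref{edc} gives \eqref{ebd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbc}]
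Both examples are carved out of $B=B_{k,2k}$. By \eqref{ebc} and \eqref{ebd},
$\ln\omega(B)-4\ln\omega_c(B)=O(k)$.

(a) For $1\le i<k$, delete from $B$ the hexagon with vertices $(\pm k,2i)$,
$(\pm(k+\frac12),2i+1)$, $(\pm k,2i+2)$, and also its mirror image in the
horizontal axis. This cuts two channels into $B$, and leaves a connected hole
$D_k$. The $2k$ paths ending at the bottom of the upper channel fill each of
its even rows, and likewise for the lower channel. So the deleted hexagons are
tiled separately from each other and from $H_N\setminus B$. Each of them has
$2k+1$ tilings, exactly one of which is symmetric in the vertical axis. Thus
\[
\omega_c(D_k)=\omega_c(B),\qquad \omega(D_k)=(2k+1)^{2k-2}\,\omega(B).
\]

(b) In the box $-\frac12\le s\le k$, $1\le t\le2k-1$, choose a closed chain of
unit triangles, each sharing a side only with its two neighbors in the chain,
with the following properties. It runs downward through one vertical lozenge
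on the vertical axis, and otherwise stays to the right of that axis. It winds
up and down so as to contain a number of order $k$ of downward stretches, each
of length of order $k$. Each stretch consists of the vertical lozenges
centered at
\[
(s,t),\quad(s+\tfrac12,t-1),\quad(s,t-2),\quad(s+\tfrac12,t-3),\quad\dots
\]
for some site $(s,t)$, and its middle half is at distance at least 5 from the
part of the chain outside the stretch. Along this middle half, add the
vertical lozenges centered at the sites $(s-\frac12,t-j)$ with $j$ odd. The
total number $h$ of added lozenges is of order $k^2$. Let $\Gamma$ be the
union of the resulting region and its mirror image in the vertical axis.

Once the lozenge on the axis is placed, all other lozenges of $\Gamma$ are
forced one after another along the chain. So $\Gamma$ has exactly one
symmetric tiling. On the other hand, the chain has a second tiling, which uses
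none of the vertical lozenges of the downward stretches. In it, each added
lozenge forms a unit hexagon with two lozenges of the chain. These $h$ hexagons
have disjoint interiors, so $\M(\Gamma)\ge2^h$.

Let $D'_k$ be obtained by deleting from $B$ the region $\Gamma$ and its mirror
image in the horizontal axis. Then $\omega_c(D'_k)=\omega_c(B)$ and
$\omega(D'_k)\ge4^h\omega(B)$. Since $\ln\omega_c(B)=O(k^2)$, both claims
follow.
\end{proof}

\section{Concluding remarks}

We have shown that the method of images in the wedge with mixed boundary
conditions holds, at the level of logarithms, for macroscopic defects of every
shape. The proof of Theorem \ref{tba} uses no product formula. It rests on the
fact that a hole of size $n$ is a perturbation of rank $O(n)$, on the
positivity of the numbers of tilings, and on monotonicity.

Theorem \ref{tbc} shows that the upper bound in \eqref{ebb} has the right
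order when $m=0$ and when $m$ is of order $n^2$. We do not know the right
order in between, nor whether the lower bound can be replaced by $-Cn$. For
butterflies with $p/k$ fixed, \eqref{ebc} and \eqref{ebd} give
\[
\ln\omega(B_{k,p})-4\ln\omega_c(B_{k,p})
=k\ln\tfrac{16}9+p\ln9-\tfrac14\ln(2k+p)+O(1).
\]
It would be interesting to know whether the dilates of every fixed hole have
an expansion of this form.

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of
two families of sets, their unions and intersections, {\it Z. Wahrsch. Verw.
Gebiete} {\bf43} (1978), 183--185.

\bibitem{BO} A. Borodin and G. Olshanski, Asymptotics of Plancherel-type
random partitions, {\it J. Algebra} {\bf313} (2007), 40--60.

\bibitem{Byun} S. H. Byun, A reflection principle for nonintersecting paths
and lozenge tilings with free boundaries, arXiv:2508.12135.

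\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants
with a Laguerre-type or Jacobi-type potential and Fisher--Hartwig
singularities, arXiv:1902.08162.

\bibitem{Cfact} M. Ciucu, Enumeration of perfect matchings in graphs with
reflective symmetry, {\it J. Combin. Theory Ser. A} {\bf77} (1997), 67--97.

\bibitem{Cangle} M. Ciucu, A triangular gap of size two in a sea of dimers in
a $90^\circ$ angle with mixed boundary conditions, and a heat flow conjecture
for the general case, arXiv:1403.0925.

\bibitem{Cdent} M. Ciucu, Correlation of a macroscopic dent in a wedge with
mixed boundary conditions, arXiv:1906.02021.

\bibitem{CK} M. Ciucu and C. Krattenthaler, The interaction of a gap with a
free boundary in a two dimensional dimer system, arXiv:0912.2023.

\bibitem{Gor} V. Gorin, Non-intersecting paths and Hahn orthogonal polynomial
ensemble, arXiv:0708.2349.

\bibitem{Hol} R. Holley, Remarks on the FKG inequalities, {\it Comm. Math.
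Phys.} {\bf36} (1974), 227--231.

\bibitem{HL} S. Hopkins and T. Lai, Plane partitions of shifted double
staircase shape, {\it J. Combin. Theory Ser. A} {\bf183} (2021), 105486.

\bibitem{Ok1} S. Okada, On the generating functions for certain classes of
plane partitions, {\it J. Combin. Theory Ser. A} {\bf51} (1989), 1--23.

\bibitem{Ok2} S. Okada, Intermediate symplectic characters and shifted plane
partitions of shifted double staircase shape, arXiv:2009.14037.

\bibitem{OR} A. Okounkov and N. Reshetikhin, Correlation function of Schur
process with application to local geometry of a random 3-dimensional Young
diagram, {\it J. Amer. Math. Soc.} {\bf16} (2003), 581--603.

\bibitem{Pan} G. Panova, Lozenge tilings with free boundaries,
arXiv:1408.0417.

\bibitem{Thu} W. P. Thurston, Conway's tiling groups, {\it Amer. Math.
Monthly} {\bf97} (1990), 757--773.

\bibitem{Wid} H. Widom, The strong Szeg\H{o} limit theorem for circular arcs,
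{\it Indiana Univ. Math. J.} {\bf21} (1971), 277--283.

\end{thebibliography}

\end{document}
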